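\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{assm}{Assumptions}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{Ryser's Conjecture for $4$-Partite Hypergraphs:\\ Sunflower Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ryser's Conjecture asserts that the cover number $\tau$ and the matching number $\nu$ of an $r$-partite $r$-uniform hypergraph satisfy $\tau\le (r-1)\nu$. It holds for $r\le 3$ and was recently disproved for infinitely many large $r$. In the first open case, $r=4$, the only general improvement on the trivial bound $4\nu$ has been the theorem of Haxell and Scott that $\tau\le(4-\varepsilon)\nu$ for some $\varepsilon>0$. We prove that $\tau\le\frac{19}{5}\nu$.

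The proof uses Aharoni's theorem for $r=3$ to enlarge a maximum matching to a family of disjoint sunflowers. Its main step shows that sunflowers with only two petals already lead to smaller covers, although the remaining edges can link them in complicated ways.

We also prove, for homological connectedness, a conjecture of Haxell, Narins and Szab\'o: the matching complex of a $3$-partite $3$-graph has connectedness at least $\tau/4-2$. This bound is sharp.
\end{abstract}

\section{Ryser's Conjecture for $4$-Graphs}

An \emph{$r$-graph} $\cH$ is a finite family of $r$-element sets, called \emph{edges}, with repetitions allowed. It is \emph{$r$-partite} if its vertices are divided into \emph{classes} $V_1,\dots,V_r$ and each edge has one vertex in each class. We write $\nu(\cH)$ for the largest size of a \emph{matching}, that is, of a set of pairwise disjoint edges. We write $\tau(\cH)$ for the smallest size of a \emph{cover}, that is, of a set of vertices meeting all edges. For a vertex set $Z$, the edges avoiding $Z$ form the hypergraph $\cH-Z$.

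The vertices of a maximum matching form a cover, so $\tau(\cH)\le r\nu(\cH)$. Ryser's Conjecture says that the partite structure saves one vertex per matching edge.

\begin{conj}[Ryser]
Every $r$-partite $r$-graph $\cH$ satisfies $\tau(\cH)\le(r-1)\nu(\cH)$.
\end{conj}

The case $r=2$ is K\"onig's theorem. For $r=3$, Haxell~\cite{haxell95} obtained the bound $\frac52\nu$, and Aharoni~\cite{aharoni} then proved the conjecture. Haxell, Narins and Szab\'o~\cite{HNS} characterized the $3$-graphs for which it is tight. In the other direction, two recent preprints~\cite{openai} construct, for infinitely many large $r$, examples with $\nu=1$ and $\tau=r$. Thus the trivial bound cannot be improved for general $r$, and progress for small $r$ has to use the value of $r$.

For $r=4$ the conjecture is known when $\nu=1$, by work of Gy\'arf\'as (see~\cite{DKMS}), and when $\nu=2$, by a recent argument of White~\cite{white}. For general $\nu$, the best previous result is due to Haxell and Scott~\cite{HS}, who showed that $\tau\le(4-\varepsilon)\nu$ for some $\varepsilon>0$. Our main theorem is the following.

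\begin{thm}\label{thm:main}
If $\cH$ is a $4$-partite $4$-graph, then $\tau(\cH)\le\frac{19}{5}\,\nu(\cH)$.
\end{thm}

This does not settle the case $r=4$, where the conjectured constant is $3$. It closes one fifth of the gap between that constant and the trivial one. The usual translation to edge colourings gives the following.

\begin{cor}
If the edges of a graph with independence number $\alpha$ are coloured with four colours, then its vertices can be covered by at most $19\alpha/5$ monochromatic components.
\end{cor}

\begin{proof}
Let $V_i$ be the set of components of colour $i$, single vertices included. Each vertex of the graph lies in one component of each colour, and so defines an edge of a $4$-partite $4$-graph. Adjacent vertices define intersecting edges, so $\nu\le\alpha$. Now apply Theorem~\ref{thm:main}.
\end{proof}

With the case $r=4$ in mind, Haxell, Narins and Szab\'o~\cite{HNS} asked how the cover number of a $3$-partite $3$-graph $\cG$ controls the topology of its \emph{matching complex} $\cM(\cG)$, whose faces are the matchings of $\cG$. Their conjecture, stated there as $f(x)\ge x/4$, is equivalent to $\cM(\cG)$ having connectedness at least $\tau(\cG)/4-2$. They use homotopical connectedness. We prove the homological version, which is enough for applications of the topological Hall theorem.

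\begin{thm}\label{thm:conn}
If $\cG$ is a $3$-partite $3$-graph, then $\widetilde H_i(\cM(\cG);\mathbb Q)=0$ for all $i\le\lceil\tau(\cG)/4\rceil-2$.
\end{thm}

An example in~\cite{HNS} has $\tau=4$ and a disconnected matching complex. Disjoint unions of this example show that the constant $4$ is best possible.

\subsection{Sunflower Packings}

Let $\cH$ be a $4$-partite $4$-graph. The \emph{label} of an edge is its vertex in $V_4$, and its other three vertices form its \emph{trunk}.

To see how trunks can help, suppose that $\nu(\cH)=1$ and that four edges have the same label $w$ and pairwise disjoint trunks. An edge avoiding $w$ can meet at most three of them, so $w$ alone covers $\cH$. The following definition collects configurations of this kind.

\begin{defn}
A \emph{sunflower} is a nonempty set of edges with a common label, its \emph{kernel}, and with pairwise disjoint trunks, its \emph{petals}. A \emph{packing} of $\cH$ is a family of exactly $\nu(\cH)$ pairwise vertex-disjoint sunflowers, each with at most four petals. We write $n_s$ for the number of its sunflowers with $s$ petals. Sunflowers with two and three petals are called \emph{doubles} and \emph{triples}.
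\end{defn}

A maximum matching is a packing with $n_1=\nu(\cH)$. Theorem~\ref{thm:main} comes from two opposing estimates. The first says that a hypergraph with large cover number has a packing with many petals.

\begin{thm}\label{thm:find}
Every $4$-partite $4$-graph $\cH$ has a packing for which
\[
\tau(\cH)\le 3\nu(\cH)+2n_2+4n_3+10n_4 .
\]
\end{thm}

The second says that a packing with many petals yields a small cover.

\begin{thm}\label{thm:cover}
Every packing of a $4$-partite $4$-graph $\cH$ satisfies
\[
\tau(\cH)\le 4n_1+\tfrac72 n_2+3n_3+n_4 .
\]
\end{thm}

The coefficient of $n_3$ in Theorem~\ref{thm:cover} cannot be lowered. Indeed, the truncated projective plane of order $3$ has $\nu=1$ and $\tau=3$, and it contains a triple.

\subsection{Proof Outline}

In Section~\ref{sec:find} we derive Theorem~\ref{thm:find} from Aharoni's theorem. We apply that theorem to the edges which meet a maximum matching only in $V_4$. Edges meeting a maximum matching in one vertex also underlie the argument of Haxell and Scott~\cite{HS}. The strategy of playing several covers against each other is familiar from Haxell's work on triangles~\cite{haxell99}.

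In Section~\ref{sec:homes} we delete all kernels and all sunflowers with one petal. We then assign to each remaining edge a sunflower, its home, in the spirit of the edge-home property of~\cite{HNS}. Triples are easy to handle, because edges with the same home intersect. For doubles this fails: two edges with the same home can be disjoint if they also reach into a second double.

Section~\ref{sec:settle} deals with this interaction. We settle as many doubles as possible, choosing two cover vertices for each so that little interaction through it remains. We then show that every unsettled double has a very restricted structure.

In Section~\ref{sec:proof} we use this structure to build four covers, whose average size gives Theorem~\ref{thm:cover}, and we deduce Theorem~\ref{thm:main}. Section~\ref{sec:concluding} contains the proof of Theorem~\ref{thm:conn}, which is independent of the rest, and some open questions.

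\section{Finding a Packing}\label{sec:find}

The proof of Theorem~\ref{thm:main} uses only one outside result.

\begin{thm}[Aharoni~\cite{aharoni}]\label{thm:aharoni}
Every $3$-partite $3$-graph has a cover of size at most twice its matching number.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:find}]
Let $M$ be a maximum matching, and let $A$ be the union of the trunks of its edges, so that $|A|=3\nu(\cH)$. Put $\cP=\cH-A$. Every edge of $\cP$ meets an edge of $M$, and can only do so by having the same label.

Choose a maximal family of pairwise vertex-disjoint triples in $\cP$. Let $b$ be their number, and let $W$ be the set of their $10b$ vertices. By maximality, $\cP-W$ contains no triple.

Apply Theorem~\ref{thm:aharoni} to the trunks of the edges of $\cP-W$. This gives a set $Y\subseteq\cP-W$ of edges with pairwise disjoint trunks, and a cover $C$ of $\cP-W$ with $|C|\le2|Y|$. Since $\cP-W$ contains no triple, no label occurs more than twice in $Y$.

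For each $e\in M$, form a sunflower from $e$ and all edges with the same label that belong to $Y$ or to a chosen triple. All the trunks involved are pairwise disjoint, and no label of $Y$ is the kernel of a chosen triple. We therefore obtain a packing with $n_4=b$ and $n_2+2n_3=|Y|$. The set $A\cup W\cup C$ covers $\cH$ and has the required size.
\end{proof}

\section{Edges and Their Homes}\label{sec:homes}

\begin{assm}
In Sections~\ref{sec:homes} and~\ref{sec:settle} we fix a $4$-partite $4$-graph $\cH$ and a packing of it. The words sunflower, double and triple refer to members of this packing. Let $Z$ consist of all kernels and all vertices of sunflowers with one petal. Thus $|Z|=\nu(\cH)+3n_1$. Put $\cG=\cH-Z$.
\end{assm}

A matching $N$ in $\cG$ \emph{blocks} a sunflower if every petal of that sunflower meets an edge of $N$.

\begin{lem}\label{lem:block}
Every matching $N$ in $\cG$ blocks at least $|N|$ sunflowers.
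\end{lem}

\begin{proof}
The edges of $N$ avoid all kernels. Hence each sunflower that is not blocked has an edge disjoint from all edges of $N$. Adding one such edge from each of these sunflowers to $N$ gives a matching of $\cH$. Its size is at most $\nu(\cH)$, which is the total number of sunflowers.
\end{proof}

The edges of $\cG$ avoid the sunflowers with one petal. So a blocked sunflower has at least two petals, and it contains at least two vertices from the trunks of $N$. A trunk has only three vertices. It follows that each edge of $\cG$ blocks exactly one sunflower, which is a double or a triple. We call this sunflower the \emph{home} of the edge.

\subsection{Triples}

\begin{lem}\label{lem:triple}
The edges of $\cG$ whose home is a given triple can be covered by two vertices.
\end{lem}

\begin{proof}
The trunk of such an edge has one vertex in each petal of the triple. Two such edges together block no other sunflower, so they intersect by Lemma~\ref{lem:block}.

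The six possible trunks correspond to the permutations of the three petals, and trunks corresponding to distinct even permutations are disjoint. If at least two even trunks occur, then all the edges with an even trunk have the same label. If only one occurs, then any of its vertices meets all these edges. So one vertex covers the edges with an even trunk, and the same argument applies to the odd trunks.
\end{proof}

\subsection{Doubles}

The six vertices in the petals of a double $K$ form its \emph{hexagon}. We name them $u_0,\dots,u_5$, with indices modulo $6$, so that the petals are $\{u_0,u_2,u_4\}$ and $\{u_1,u_3,u_5\}$, and so that $u_i$ and $u_{i+3}$ lie in the same class. Any rotation or reflection of this naming is equally valid. The classes $V_1,V_2,V_3$ play symmetric roles, so while studying one double we may assume
\[
u_0,u_3\in V_1,\qquad u_1,u_4\in V_2,\qquad u_2,u_5\in V_3 .
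\]
We write edges as quadruples in the order of the classes.

An edge with home $K$ meets both petals, and it cannot contain both $u_i$ and $u_{i+3}$. Therefore it contains two consecutive vertices $u_i,u_{i+1}$. If the third vertex of its trunk also lies in the hexagon, we call the edge \emph{inner}. Otherwise we call it an \emph{$i$-edge}, and we call that third vertex its \emph{tip}. With $z$ denoting the tip, the trunks are as follows.
\[
\begin{array}{lll}
\text{$0$-edge: }(u_0,u_1,z), & \text{$1$-edge: }(z,u_1,u_2), & \text{$2$-edge: }(u_3,z,u_2),\\[2pt]
\text{$3$-edge: }(u_3,u_4,z), & \text{$4$-edge: }(z,u_4,u_5), & \text{$5$-edge: }(u_0,z,u_5).
\end{array}
\]
Note that an $i$-edge and an $(i+2)$-edge always have disjoint trunks.

\begin{lem}\label{lem:tips}
If two disjoint edges of $\cG$ have the same home, and this home is a double, then both edges have tips. These tips lie in different petals of one other double.
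\end{lem}

\begin{proof}
By Lemma~\ref{lem:block} the two edges block a second sunflower. It has at least two petals, and only the tips are available to meet them.
\end{proof}

\section{Settling the Doubles}\label{sec:settle}

\subsection{Settlements}

By Lemma~\ref{lem:tips}, an edge whose tip lies in no double meets every other edge with the same home. We would like this conclusion to hold for as many tips as possible. The next definition records our progress.

\begin{defn}\label{def:settlement}
Let $\cS$ be a set of doubles, called \emph{settled}. For each $K\in\cS$, let $S_K$ be a set of at most two vertices, and let $U_K$ be a set of two vertices of the hexagon of $K$. An edge of $\cG$ is \emph{live} if its home is a double and it avoids every $S_K$. A vertex is \emph{exposed} if it lies in the hexagon of an unsettled double or in some $U_K$. These data form a \emph{settlement} if the following hold:
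\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item the home of every live edge is unsettled;
\item if two disjoint live edges have the same home, then both have tips, and both tips are exposed.
\end{enumerate}
\end{defn}

By Lemma~\ref{lem:tips}, the choice $\cS=\emptyset$ gives a settlement. From now on we fix a settlement with $|\cS|$ as large as possible.

For an unsettled double $K$, let $\cF_K$ be the family of live edges with home $K$. An edge of $\cF_K$ is \emph{safe} if it is inner or its tip is not exposed. Condition (2) gives the following fact, which we use repeatedly without comment.

\begin{obs}
A safe edge of $\cF_K$ meets every edge of $\cF_K$.
\end{obs}

A \emph{threat} to $K$ is a set $\{z,z',\ell,\ell'\}$ that meets every safe edge of $\cF_K$, where $z$ and $z'$ lie in different petals of $K$ and $\ell,\ell'\in V_4$. We say that a pair of sets $(S,U)$ \emph{settles} $K$ if
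\begin{itemize}
\item $S$ is a cover of $\cF_K$ of size at most two,
\item $U$ consists of two vertices of the hexagon of $K$, and
\item every threat disjoint from $S$ has $\{z,z'\}=U$.
\end{itemize}

\begin{lem}\label{lem:maximal}
No pair settles an unsettled double.
\end{lem}

\begin{proof}
Suppose that $(S,U)$ settles $K$. Add $K$ to $\cS$, with $S_K=S$ and $U_K=U$. We show that the result is a settlement, contradicting the maximality of $|\cS|$. Condition (1) is clear.

For (2), let $g$ and $g'$ be disjoint edges that are still live and have the same home $K'$. Then $K'\ne K$, and $K'$ is unsettled. By Lemma~\ref{lem:tips}, their tips $z$ and $z'$ lie in different petals of one double. Both tips were exposed before the change. They remain exposed unless that double is $K$ and $\{z,z'\}\neq U$, so assume that this is the case.

The set consisting of $z$, $z'$ and the labels of $g$ and $g'$ avoids $S$, so it is not a threat to $K$. Hence it misses some edge $e\in\cF_K$ that was safe before the change. All vertices of the hexagon of $K'$ were exposed, so $e$ avoids this hexagon as well. Therefore $\{e,g,g'\}$ is a matching in $\cG$.

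The only vertex of its trunks that can lie outside $K$ and $K'$ is the tip of $e$. So this matching blocks at most two sunflowers, contrary to Lemma~\ref{lem:block}.
\end{proof}

\subsection{The Structure of an Unsettled Double}

For an unsettled double $K$ and $j\in\{1,2,3\}$, let $x_j(K)$ be the least number of vertices needed to cover the safe edges of $\cF_K$ whose tip lies in $V_j$. The next lemma is the core of the proof.

\begin{lem}\label{lem:structure}
Every unsettled double $K$ satisfies
\[
\tau(\cF_K)+x_1(K)+x_2(K)+x_3(K)\le4 .
\]
\end{lem}

\begin{proof}
Write $\cF=\cF_K$, $x_j=x_j(K)$ and $X=x_1+x_2+x_3$. In this proof, ``edge'' means an edge of $\cF$. Either petal covers $\cF$, so $\tau(\cF)\le3$. It is therefore enough to show that $X\le1$, or that $X\le2$ and $\tau(\cF)\le2$.

Let $I$ be the set of indices $i$ for which there is a safe $i$-edge. If $I$ contains two indices of the same parity, then after a rotation it contains $0$ and $2$. Otherwise, up to symmetry, $I=\{0,1\}$, or $I=\{0,3\}$, or $|I|\le1$. If $|I|\le 1$, then $X\le1$. We consider the other three cases in turn.

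\medskip\noindent\textbf{Case 1.} $0,2\in I$.

A safe $0$-edge and a safe $2$-edge have disjoint trunks, so they have the same label. Write them as
\[
e=(u_0,u_1,y,d),\qquad f=(u_3,v,u_2,d).
\]
Consider an edge that avoids $d$. Its trunk meets both $e$ and $f$.
\begin{itemize}
\item If it contains $u_0,u_1$, then it must contain $u_2$ to meet $f$. Similarly, if it contains $u_2,u_3$, then it must contain $u_1$.
\item If it contains $u_3,u_4$, then it must contain $y$ to meet $e$. Similarly, if it contains $u_5,u_0$, then it must contain $v$.
\item It cannot contain $u_4,u_5$, since it would then need both $u_0$ and $u_3$.
\end{itemize}
So every edge avoiding $d$ is of one of three kinds. It is \emph{central} if it contains $u_1$ and $u_2$, \emph{right} if its trunk is $(u_3,u_4,y)$, and \emph{left} if its trunk is $(u_0,v,u_5)$. Left and right edges are safe, because $v$ and $y$ are not exposed.

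A threat avoiding $d$ meets both $e$ and $f$ in the hexagon. As $z$ and $z'$ lie in different petals, such a threat satisfies
\begin{equation}\label{eq:threat}
\{z,z'\}=\{u_0,u_3\}\quad\text{or}\quad\{z,z'\}=\{u_1,u_2\}.
\end{equation}

Suppose that some $u\in\{u_0,u_1,u_2,u_3\}$ lies in every edge avoiding $d$. Take $S=\{d,u\}$, and let $U$ be the pair in~\eqref{eq:threat} that avoids $u$. Then $(S,U)$ settles $K$, contrary to Lemma~\ref{lem:maximal}. So there is no such $u$.

In particular, there is a left or a right edge. The reflection $u_i\mapsto u_{3-i}$ exchanges these two kinds, so we may assume that there is a right edge
\[
g=(u_3,u_4,y,d'),\qquad d'\neq d .
\]
A threat avoiding $d'$ must contain $u_3$ or $u_4$. If $\{d,d'\}$ covered $\cF$, then by~\eqref{eq:threat} the pair $(\{d,d'\},\{u_0,u_3\})$ would settle $K$. Hence there is an edge $h$ with a label $d''\notin\{d,d'\}$.

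We claim that there is no left edge. Suppose there is one. Left and right edges have disjoint trunks, so all of them have label $d'$. A central edge misses $u_0$ or $u_3$, so its trunk is disjoint from the left trunk or from the right trunk. Thus it has label $d'$ too. This contradicts the existence of $h$.

Not every edge avoiding $d$ contains $u_3$, so there is a central edge $c$ avoiding $u_3$. The trunk of any such edge is disjoint from the trunk of every $3$-edge. It follows that all right edges, and all central edges avoiding $u_3$, have label $d'$. Therefore
\[
h=(u_3,u_1,u_2,d'').
\]
This edge is inner, and hence safe.

Now $S=\{u_1,u_3\}$ covers $\cF$. Indeed, an edge avoiding $S$ is neither central nor right, so it has label $d$. It contains $u_4,u_5$ or $u_5,u_0$, so it avoids $u_2$. It would thus be disjoint from $h$. We conclude that $\tau(\cF)\le2$, and that there are no $4$-edges and no $5$-edges.

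We next show that $c$ cannot be chosen safe. Suppose it is safe, and consider a threat disjoint from $S$. This threat contains $u_5$ and exactly one of $u_0,u_2,u_4$.
\begin{itemize}
\item The safe edges $f,g,h$ avoid $u_0$ and $u_5$, and they have three different labels. So the threat does not contain $u_0$.
\item The safe edges $f,c,h$ avoid $u_4$ and $u_5$, and they have three different labels. So the threat does not contain $u_4$.
\end{itemize}
Hence $(S,\{u_2,u_5\})$ settles $K$, a contradiction.

It remains to bound $X$. A $1$-edge has a trunk disjoint from that of $g$, so it has label $d'$ and is a central edge avoiding $u_3$. By the previous paragraph it is not safe. Since there are no $4$-edges, $x_1=0$. Since there are no $5$-edges, $x_2\le1$.

Every $0$-edge has label $d$, because it meets $f$, and so it meets $g$ in $y$. Every safe $3$-edge has label $d'$, because it meets $c$, and so it meets $e$ in $y$. Thus $x_3\le1$, and $X\le2$.

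\medskip\noindent\textbf{Case 2.} $I=\{0,1\}$.

Here $X\le2$. Take safe edges
\[
e=(u_0,u_1,y,d),\qquad f=(v,u_1,u_2,d'),
\]
with tips $y$ and $v$.

Suppose first that $d=d'$. An edge avoiding $u_1$ and $d$ meets $e$ in $u_0$ or $y$, and meets $f$ in $v$ or $u_2$. So it contains $\{u_0,u_2\}$ or $\{v,y\}$. In the first case it misses the petal $\{u_1,u_3,u_5\}$. In the second it has at most one vertex in the hexagon. Both are impossible, so $\{u_1,d\}$ covers $\cF$.

Suppose now that $d\ne d'$. An edge avoiding $u_0$ and $u_2$ contains $u_3,u_4$ or $u_4,u_5$. In the first case it meets $f$ in $d'$, so it meets $e$ in $y$ and is a safe $3$-edge. In the second case it meets $e$ in $d$, so it meets $f$ in $v$ and is a safe $4$-edge. Both contradict $I=\{0,1\}$, so $\{u_0,u_2\}$ covers $\cF$.

\medskip\noindent\textbf{Case 3.} $I=\{0,3\}$.

Here $X=x_3\le2$, and we may assume that $x_3=2$. Associate with each safe $0$-edge or $3$-edge the pair formed by its tip and its label. Pairwise intersecting edges of a bipartite graph have a common vertex, so two of these pairs are disjoint. A safe $0$-edge and a safe $3$-edge share their tip or their label. So, after a rotation, the two disjoint pairs come from safe $3$-edges
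\[
f=(u_3,u_4,y,d'),\qquad f'=(u_3,u_4,y',d),\qquad y\ne y',\quad d\ne d'.
\]
A safe $0$-edge meets both. After exchanging the names of $f$ and $f'$ if necessary, it is $e=(u_0,u_1,y,d)$.

There is no $5$-edge, since it would need both of the labels $d$ and $d'$. If there is no $2$-edge either, then $\{u_1,u_4\}$ covers $\cF$. So let $g$ be a $2$-edge. It meets $e$, and therefore has label $d$.

We claim that $\{u_3,d\}$ covers $\cF$. An edge $h$ avoiding this set meets $f'$ in $u_4$ or $y'$. If $u_4\in h$, then $h$ contains $u_5$ in order to meet both petals, and it contains $u_0$ in order to meet $e$. If $y'\in h$, then $h$ is a $0$-edge with tip $y'$. So the trunk of $h$ is $(u_0,u_4,u_5)$ or $(u_0,u_1,y')$. In either case $h$ is safe and is disjoint from $g$, a contradiction.
\end{proof}

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
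We keep the notation of Sections~\ref{sec:homes} and~\ref{sec:settle}. We construct four sets $C_0,C_1,C_2,C_3$, each of which covers all edges of $\cG$ whose home is a double.

The set $C_0$ consists of $S_K$ for every settled $K$, together with a minimum cover of $\cF_K$ for every unsettled $K$. It covers the edges that are not live by definition, and the live edges by condition (1) of Definition~\ref{def:settlement}.

For $j\in\{1,2,3\}$, the set $C_j$ consists of
\begin{itemize}
\item the set $S_K$ for every settled $K$;
\item all exposed vertices of $V_j$;
\item for every unsettled $K$, a set of $x_j(K)$ vertices covering the safe edges of $\cF_K$ with tip in $V_j$.
\end{itemize}
Again, only the live edges need checking. Let $g\in\cF_K$, with $K$ unsettled, and let $z$ be the vertex of $g$ in $V_j$. If $z$ is exposed, then $z\in C_j$. Otherwise $z$ lies outside the hexagon of $K$, so it is the tip of $g$. Then $g$ is safe, and it is covered by the third part of $C_j$.

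We now add up the four sizes. A settled double contributes at most $4|S_K|+|U_K|\le10$. An unsettled double contributes at most
\[
6+\tau(\cF_K)+x_1(K)+x_2(K)+x_3(K)\le10,
\]
by Lemma~\ref{lem:structure}. Hence one of the four sets has size at most $\frac52n_2$.

Add to this set the set $Z$ and the two vertices that Lemma~\ref{lem:triple} provides for each triple. The result covers $\cH$, and its size is at most
\[
\nu(\cH)+3n_1+\tfrac52n_2+2n_3=4n_1+\tfrac72n_2+3n_3+n_4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the packing given by Theorem~\ref{thm:find}. Adding its inequality to four times the inequality of Theorem~\ref{thm:cover} gives
\[
5\tau(\cH)\le3\nu(\cH)+16n_1+16n_2+16n_3+14n_4\le19\nu(\cH).\qedhere
\]
\end{proof}

\section{Concluding Remarks and Open Questions}\label{sec:concluding}

\subsection{The Connectedness of Matching Complexes}

We now prove Theorem~\ref{thm:conn}. A complex or poset is \emph{$m$-acyclic} if its reduced rational homology vanishes in all degrees up to $m$. Thus $(-1)$-acyclic means nonempty. Let $\eta$ be the largest such $m$ plus $2$, possibly infinite. This parameter is additive under joins. We use three known results.

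\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Every bipartite multigraph $B$ satisfies $\eta(\cM(B))\ge\nu(B)/2$. This goes back to Aharoni and Haxell~\cite{AH}; see~\cite[Theorem~2.1]{HNS}.
\item Let the vertices of a complex be coloured, and let $m\ge-1$. Suppose that for every nonempty set $I$ of colours, the subcomplex induced by these colours has $\eta\ge|I|+m+1$. Then the poset of faces containing all colours is $m$-acyclic. This is due to Wdowinski~\cite[Theorem~2.3]{wdowinski}.
\item An order-preserving map of finite posets is a homotopy equivalence if the preimage of every set $\{q':q'\ge q\}$ is contractible. This is Quillen's fibre lemma~\cite{quillen}.
\end{enumerate}

Let $\cG$ be a $3$-partite $3$-graph, and call the vertex of an edge in $V_3$ its \emph{colour}. Let $\mathcal C$ be the complex whose faces are the sets of edges that are pairwise disjoint within $V_1\cup V_2$. Let $Q_k(\cG)$ be the poset of faces of $\mathcal C$ with at least $k$ colours. The first step is a deficiency form of (b), combined with K\"onig's theorem as in Aharoni's proof. Deficiency versions of this kind also appear in~\cite{wdowinski}.

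\begin{lem}\label{lem:Q}
If $k\ge1$, $m\ge-1$ and $\tau(\cG)\ge2k+2m+1$, then $Q_k(\cG)$ is $m$-acyclic.
\end{lem}

\begin{proof}
Discard isolated vertices and put $n=|V_3|$. Then $n\ge\tau(\cG)\ge k$. Let $\mathcal D$ be the complex of all subsets of $V_3$ of size at most $n-k$, with each vertex having itself as colour.

We apply (b) to the join $\mathcal C*\mathcal D$. Let $I$ be a nonempty set of $n-s$ colours. The subcomplex of $\mathcal D$ induced by $I$ has $\eta\ge n-k$. The subcomplex of $\mathcal C$ induced by $I$ is the matching complex of a bipartite multigraph. By K\"onig's theorem, this multigraph has matching number at least $\tau(\cG)-s$. By (a), the subcomplex therefore has
\[
\eta\ge\lceil(\tau(\cG)-s)/2\rceil\ge k+m+1-s .
\]
The two bounds add up to $|I|+m+1$. So the poset of pairs $(\sigma,\delta)\in\mathcal C\times\mathcal D$ that together contain all colours is $m$-acyclic.

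The projection $(\sigma,\delta)\mapsto\sigma$ maps this poset to $Q_k(\cG)$. Fix $\sigma\in Q_k(\cG)$, and let $A$ be the set of colours missing from $\sigma$. The preimage of $\{\sigma':\sigma'\supseteq\sigma\}$ is contracted by the order-preserving maps
\[
(\sigma',\delta)\ \ge\ (\sigma',\delta\cap A)\ \le\ (\sigma',A)\ \ge\ (\sigma,A).
\]
The lemma now follows from (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Let $j=\lceil\tau(\cG)/4\rceil$, so that $\tau(\cG)\ge4j-3$. We may assume $j\ge1$. For a matching $\rho$ of $\cG$, possibly empty, let $Q^\rho$ be the poset of members of $Q_j(\cG)$ that contain $\rho$. Consider the double complex
\[
D_{p,q}=\bigoplus_{|\rho|=p}\widetilde C_q(Q^\rho;\mathbb Q),\qquad p\ge0,\quad q\ge-1 .
\]
Its columns are sums of augmented chain complexes. Its horizontal differential is induced by the boundary of $\rho$ and the inclusions $Q^\rho\subseteq Q^{\rho\setminus\{e\}}$.

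Let $|\rho|=p\le j-1$. From each member of $Q^\rho$, delete the edges outside $\rho$ whose colour occurs in $\rho$. This retracts $Q^\rho$ onto a copy of $Q_{j-p}(\cG-V(\rho))$. Moreover,
\[
\tau(\cG-V(\rho))\ge4j-3-3p\ge2(j-p)+2(j-2-p)+1 .
\]
By Lemma~\ref{lem:Q}, the columns are exact wherever $p+q\le j-2$. So the total complex has no homology in degrees up to $j-2$.

A row with $q\ge0$ is a direct sum over the chains $\sigma_0\subset\dots\subset\sigma_q$ of $Q_j(\cG)$. Each summand is the augmented chain complex of the complex of matchings contained in $\sigma_0$. That complex is a join of at least $j$ nonempty discrete sets, one for each colour of $\sigma_0$. So the row is exact for $p\le j-1$. Hence the quotient of the total complex by the row $q=-1$ has no homology in degrees up to $j-1$.

By the long exact sequence, the row $q=-1$ has no homology in total degrees up to $j-2$. This row is the augmented chain complex of $\cM(\cG)$, with its usual grading.
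\end{proof}

\subsection{Beyond $19/5$}

Ryser's Conjecture would imply that the coefficient $\frac72$ in Theorem~\ref{thm:cover} can be replaced by $3$ when all the sunflowers are doubles. This looks like a tractable special case: does $\tau(\cH)\le3\nu(\cH)$ hold whenever $\cH$ has a packing consisting of doubles?

A positive answer would not by itself improve Theorem~\ref{thm:main}. If $n_3=\nu/5$ and $n_1=4\nu/5$, then Theorems~\ref{thm:find} and~\ref{thm:cover} both give exactly $19\nu/5$, and we have seen that the coefficient of $n_3$ in Theorem~\ref{thm:cover} is sharp. Further progress therefore needs a more efficient way of finding petals, or a covering argument that allows the petals of different sunflowers to overlap.

Finally, Theorem~\ref{thm:conn} concerns homology only. The conjecture of~\cite{HNS} in its homotopical form would follow from the same statement over $\mathbb Z$, together with a proof that $\cM(\cG)$ is simply connected whenever $\tau(\cG)\ge9$.

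\begin{thebibliography}{99}

\bibitem{aharoni} R. Aharoni, Ryser's conjecture for tripartite 3-graphs, \emph{Combinatorica} 21 (2001), 1--4.

\bibitem{AH} R. Aharoni and P. Haxell, Hall's theorem for hypergraphs, \emph{J. Graph Theory} 35 (2000), 83--88.

\bibitem{DKMS} L. DeBiasio, Y. Kamel, G. McCourt and H. Sheats, Generalizations and strengthenings of Ryser's conjecture, \emph{Electron. J. Combin.} 28(4) (2021), P4.37.

\bibitem{haxell95} P. Haxell, A note on a conjecture of Ryser, \emph{Period. Math. Hungar.} 30 (1995), 73--79.

\bibitem{haxell99} P. Haxell, Packing and covering triangles in graphs, \emph{Discrete Math.} 195 (1999), 251--254.

\bibitem{HNS} P. Haxell, L. Narins and T. Szab\'o, Extremal hypergraphs for Ryser's Conjecture: home-base hypergraphs, arXiv:1401.0171.

\bibitem{HS} P. Haxell and A. Scott, On Ryser's conjecture, \emph{Electron. J. Combin.} 19(1) (2012), P23.

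\bibitem{openai} OpenAI, A counterexample to Ryser's covering conjecture, and Balanced counterexamples to Ryser's conjecture at prime orders, preprints, September 2026, \texttt{github.com/openai/math}.

\bibitem{quillen} D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978), 101--128.

\bibitem{wdowinski} R. Wdowinski, Hall's theorem for reconfigurations and higher dimensional topological connectedness, arXiv:2511.04863.

\bibitem{white} P. White, Tuza's Ryser-conjecture claim for four-partite hypergraphs with matching number two, arXiv:2609.14281.

\end{thebibliography}

\end{document}
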